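\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{paragr}[theorem]{}

\newcommand\oCat{\omega\text{-}\mathcal{C}at}
\newcommand\Opl{\omega\text{-}\mathbb{C}\mathsf{at}_{\mathrm{oplax}}}
\newcommand\Lax{\omega\text{-}\mathbb{C}\mathsf{at}_{\mathrm{lax}}}
\newcommand\CC{\mathbb{C}}
\newcommand\M{\mathcal{M}}
\newcommand\V{\mathcal{V}}
\newcommand\E{\mathcal{E}}
\newcommand\D{\mathrm{D}}
\newcommand\St{\mathrm{St}}
\newcommand\oo{\mathrm{o}}
\newcommand\op{\mathrm{op}}
\newcommand\co{\mathrm{co}}
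\newcommand\dto{\mathrm{to}}
\newcommand\com{{\downarrow}}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Cosp{Cosp}
\DeclareMathOperator\Tw{Tw}
\newcommand\HomLax{\underline{\Hom}_{\mathrm{lax}}}

\title[The comma construction over a varying base]{Gray functorialities of
the comma construction over a varying base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara and Guetta proved that, for a fixed strict $\omega$-category $C$, the
comma $\omega$-category $A\com_C B$ is a Gray $\omega$-functor of $A$ and
$B$. We prove that it is, in a unique way, a Gray $\omega$-functor of the
whole cospan $A\to C\leftarrow B$. The higher cells of the base have to act
contravariantly. To express this, we introduce twisted cylinders and show
that, unlike ordinary cylinders, they can be composed in any Gray
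$\omega$-category. The functoriality holds for comma objects in an arbitrary
Gray $\omega$-category, and also for weak $(\infty,\infty)$-categories. As an
application, we obtain the contravariant Gray functoriality of generalized
slices conjectured by Ara and Maltsiniotis.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The starting point: the comma construction over a fixed base}

A cospan $A\xrightarrow{f}C\xleftarrow{g}B$ of strict $\omega$-categories has
a comma $\omega$-category $A\com_CB$, which carries a universal oplax
transformation $fp_1\Rightarrow gp_2$. Slices and the Grothendieck
construction are special cases. Ara and Maltsiniotis showed that, when the
base $C$ is fixed, this construction is a sesquifunctor
\cite[Theorem~B.2.6]{AM2}. Ara and Guetta then took all the higher oplax
transformations into account. These are the cells of a Gray $\omega$-category
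$\Opl$, that is, of a category enriched in the Gray tensor product, and the
main theorem of \cite{AG} provides a Gray $\omega$-functor
\begin{equation}\label{eq:AG}
 -\com_C-\colon (\Opl/C)\times(\Opl/^{\dto}C)\longrightarrow\Opl
\end{equation}
on a product of two lax slices.

This leaves out one of the three variables. Indeed, any diagram
\begin{equation}\label{eq:lax}
\begin{tikzcd}
A\ar[r,"f"]\ar[d,"u"'] & C\ar[d,"w" description]
 \ar[dr,Rightarrow,shorten=3mm,"\beta"] & B\ar[l,"g"']\ar[d,"v"]\\
A'\ar[r,"f'"']\ar[ur,Rightarrow,shorten=3mm,"\alpha"] & C' & B'\ar[l,"g'"]
\end{tikzcd}
\qquad
\alpha\colon f'u\Rightarrow wf,\quad \beta\colon wg\Rightarrow g'v,
\end{equation}
induces by pasting an $\omega$-functor $A\com_CB\to A'\com_{C'}B'$, whereas
\eqref{eq:AG} only covers the case $w=1_C$. Our aim is to make the diagrams
\eqref{eq:lax} the $1$-cells of a Gray $\omega$-category on which the comma
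construction is defined.

\subsection*{The need for twisted cylinders}

The obvious candidates for the higher cells are pairs of cylinders, and they
fail for two reasons. First, the cylinders of a Gray $\omega$-category cannot
be composed \cite[Appendix~A]{AG}. Second, an oplax transformation
$w_0\Rightarrow w_1$ need not induce a transformation in the same direction
between comma $\omega$-categories, even if it is trivial on $A$ and $B$ (see
Appendix~\ref{app}).

Both problems disappear if the higher cells of the base are reversed. A
$2$-cell between two diagrams \eqref{eq:lax}, indexed by $0$ and $1$, will
consist of oplax transformations $\mu\colon u_0\Rightarrow u_1$,
$\theta\colon w_1\Rightarrow w_0$, $\chi\colon v_0\Rightarrow v_1$ and of
$3$-cells
\[
 (\theta f)\ast_1\alpha_1\ast_1(f'\mu)\Rrightarrow\alpha_0,
 \qquad
 \beta_1\Rrightarrow(g'\chi)\ast_1\beta_0\ast_1(\theta g).
\]
To continue in all dimensions, we attach to an $\omega$-category $X$ a
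\emph{twisted cylinder} $TX$, whose two ends are $X$ and its total dual
$X^\oo$. It looks like $\D_1\ot X$ near the first end and like $X^\oo\ot\D_1$
near the second. Collapsing both ends gives back the known comparison between
the two Gray suspensions (see for instance \cite{GH1}). For graphs, a prism
with one reversed end was used by Pinyo and Kraus \cite{PK}.

\begin{theorem*}
For every Gray $\omega$-category $\CC$, the cospans of $\CC$ and the diagrams
\eqref{eq:lax} are the objects and $1$-cells of a Gray $\omega$-category
$\Cosp(\CC)$. The base defines a Gray $\omega$-functor
$\Cosp(\CC)\to\CC^\dto$, whose fiber at $c$ is
$(\CC/c)\times(\CC/^{\dto}c)$.
\end{theorem*}

Here $\CC^\dto$ is obtained from $\CC$ by reversing the cells of dimension at
least $2$.

\subsection*{Our functoriality results}

The main theorem lets all three variables move.

\begin{theorem*}
The comma construction, viewed as a functor on cospans and strictly
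commutative morphisms of cospans, extends in exactly one way to a Gray
$\omega$-functor
\[ \com\colon\Cosp(\Opl)\longrightarrow\Opl. \]
Its restriction to the fiber at $C$ is the Gray $\omega$-functor
\eqref{eq:AG}.
\end{theorem*}

The existence part depends neither on the ambient Gray $\omega$-category nor
on strictness.

\begin{theorem*}
Let $\CC$ be a Gray $\omega$-category, or an $\infty$-category enriched in
weak $(\infty,\infty)$-categories with their Gray tensor product. Then the
cospans of $\CC$ form an enriched category $\Cosp(\CC)$ of the same kind, and
comma objects define an enriched functor to $\CC$ on the full subcategory of
cospans that admit one.
\end{theorem*}

The closest work in the weak setting is that of Gepner and Heine, who call
such enriched categories oriented or antioriented \cite{GH1}. They construct
slices of oriented categories, and study comma objects and the maps induced on
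them by diagrams \eqref{eq:lax} \cite{GH3}. They also promote the Grothendieck
construction, previously treated by Loubaton \cite{Lo}, to a Gray-enriched
equivalence \cite{GH4}. To our knowledge, an enriched category of cospans with
lax morphisms and varying base has not been constructed before, in either
setting.

\subsection*{An application to generalized slices}

The join $\star$ of \cite{AM1} gives rise to a slice $C/^{\co}g$ over any
$\omega$-functor $g\colon B\to C$. Up to a duality, this is a comma
$\omega$-category whose base is an internal hom from $B$ to $C$. This base
moves with $B$, so that \eqref{eq:AG} does not apply, but our theorem does.

\begin{corollary*}
Generalized slices define an anti Gray $\omega$-functor
\[ (\Opl/C)^\oo\longrightarrow\Lax,\qquad (B,g)\longmapsto C/^{\co}g. \]
\end{corollary*}

This is assertion (d) of \cite[Conjecture~C.27]{AM1}.

\section{Preliminaries on Gray $\omega$-categories and Steiner complexes}

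\begin{paragr}
Our conventions are those of \cite{AG}. Except in Section~\ref{sec:weak},
$\omega$-categories are strict. Their category $\oCat$ is biclosed monoidal
for the oplax Gray tensor product $\ot$. We write $\D_n$ for the $n$-disk, so
that $\D_0$ is both terminal and the unit, and $\HomLax(X,-)$ for the right
adjoint of $X\ot-$. The total dual $X^\oo$ reverses all cells, and
$(X\ot Y)^\oo\simeq X^\oo\ot Y^\oo$. Given $Y\to X$, we set
$X/Y=X\amalg_Y\D_0$ and call the new object the base point.
\end{paragr}

\begin{paragr}\label{par:graded}
A \emph{Gray $\omega$-category} $\CC$ has hom $\omega$-categories $\CC(a,b)$
and compositions $\CC(b,c)\ot\CC(a,b)\to\CC(a,c)$. We have
$\CC^\dto(a,b)=\CC(a,b)^\oo$. An \emph{$X$-morphism} $u\colon a\to b$ is an
$\omega$-functor $X\to\CC(a,b)$. Its composite $u'u$ with an $X'$-morphism
$u'\colon b\to c$ is an $(X'\ot X)$-morphism.

By the Yoneda lemma, a Gray $\omega$-category amounts to sets of
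$X$-morphisms, representable in $X$, with a composition that is natural in
$X$ and $X'$, associative and unital. Gray $\omega$-functors are described
likewise. This point of view goes back to Wood \cite{Wo}.
\end{paragr}

\begin{paragr}\label{par:module}
By a \emph{closed module} we mean a complete and cocomplete category $\M$ with
a left action $\ot$ of $\oCat$ admitting a right adjoint in each variable. It
is a Gray $\omega$-category whose $X$-morphisms $A\to B$ are the morphisms
$X\ot A\to B$. For $\M=\oCat$, this gives $\Opl$.

Every Gray $\omega$-category $\CC$ is a full sub-Gray $\omega$-category of a
closed module, after enlarging the universe if necessary. Indeed, the right
$\CC$-modules of \cite[Section~1]{AG} form a closed module, with
$(X\ot M)(z)=X\ot M(z)$, and the Yoneda embedding $a\mapsto\CC(-,a)$ is fully
faithful.
\end{paragr}

\begin{paragr}\label{par:comma}
Let $\M$ be a closed module. We call $A$ and $B$ the \emph{feet}, and $C$ the
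\emph{base}, of a cospan $\sigma=(A\xrightarrow{f}C\xleftarrow{g}B)$. Cospans
form a diagram category $\M^\Lambda$, whose morphisms will be called
\emph{strict}. The functor
\[ L\colon\M\to\M^\Lambda,\qquad LZ=(Z\to\D_1\ot Z\leftarrow Z), \]
given by the ends $0$ and $1$ of $\D_1$, has as right adjoint the \emph{comma
construction}
\[ \com\sigma=A\com_CB=A\times_C\Gamma C\times_CB, \]
where $\Gamma$ is right adjoint to $\D_1\ot-$. We denote the counit by
$\gamma\colon L\com\sigma\to\sigma$.

A \emph{comma object} of a cospan $a\to c\leftarrow b$ of a Gray
$\omega$-category $\CC$ is an object representing its comma construction in
right $\CC$-modules, namely $z\mapsto\CC(z,a)\com_{\CC(z,c)}\CC(z,b)$.
\end{paragr}

\begin{paragr}\label{par:steiner}
We recall Steiner's theory \cite{St}. A \emph{complex} is a nonnegatively
graded chain complex $K$ of free abelian groups, with an augmentation $\eps$
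and a finite basis. We put $d=0$ in degree $0$ and $\eps=0$ in positive
degrees. Sums of basis elements are called positive, and morphisms preserve
$d$, $\eps$ and positivity. A \emph{subcomplex} is always spanned by a part of
the basis.

The $n$-cells of the $\omega$-category $\nu K$ are the tables
$c=(c_k^\pm)_{0\le k\le n}$ of positive chains such that
\[ c_n^-=c_n^+,\qquad dc_k^\pm=c_{k-1}^+-c_{k-1}^-\quad(k>0),
\qquad\eps(c_0^\pm)=1. \]
An \emph{atom} is a cell whose top entry is a basis element $x$ and such that
$c_k^-$ and $c_k^+$ have disjoint supports for $k<n$. It is determined by $x$,
by descending induction, and is denoted by $\langle x\rangle=(x_k^\pm)$. A
total order on the basis is \emph{admissible} if $y<x$ whenever $y$ has a
negative coefficient in $dx$, and $x<y$ whenever it has a positive one. The
complex is a \emph{strong Steiner complex} if every basis element has an atom
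and an admissible order exists. We denote the category of these complexes by
$\St$. The following facts are in \cite{St} and \cite{AM1}.
\begin{enumerate}
\item[(a)] The functor $\nu\colon\St\to\oCat$ is fully faithful, and we treat
it as an inclusion. Its image contains $\varnothing$, the boundaries
$\partial\D_n$ and Joyal's category $\Theta$. In particular it is dense.
\item[(b)] For $K$ in $\St$, the $\omega$-category $\nu K$ is freely generated
by its atoms. Thus, if a subcomplex $K'$ omits a single basis element $x$, of
degree $n$, then $K=K'\amalg_{\partial\D_n}\D_n$ in $\oCat$, by means of
$\langle x\rangle$. We call such a square a \emph{cell attachment}.
\item[(c)] The subcategory $\St$ is stable under $\ot$, which restricts to the
tensor product of complexes, with
$d(x\ot y)=dx\ot y+(-1)^{|x|}x\ot dy$. For a sign $s$,
\begin{equation}\label{eq:atom}
 (x\ot y)^s_k=\sum_{i+j=k}x_i^s\ot y_j^{(-1)^is}.
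\end{equation}
The lexicographic order is admissible, provided that the order of the second
factor is reversed when $|x|$ is odd.
\item[(d)] The subcategory $\St$ is stable under the total dual. The complex
$K^\oo$ consists of copies $\bar x$ of the elements of $K$, with
$d\bar x=-\overline{dx}$, and $\overline{x\ot y}=\bar x\ot\bar y$.
\end{enumerate}
The basis of $\D_1$ is written $0,1,e$.
\end{paragr}

\begin{lemma}\label{lem:glue}
Let $K'\subset K$ and $N'\subset N$ be subcomplexes of objects of $\St$, and
let $\phi\colon K\to N$ send $K'$ into $N'$. If $\phi$ maps the atoms of $K$
not in $K'$ bijectively onto the atoms of $N$ not in $N'$, then
$N=K\amalg_{K'}N'$ in $\oCat$.
\end{lemma}

\begin{proof}
Add the missing basis elements one at a time, by increasing degree. This
reduces us to the case where only one is missing. The inclusions are then both
cell attachments, along $\langle x\rangle$ and $\phi\langle x\rangle$, and we
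conclude by the cancellation property of pushouts.
\end{proof}

In particular, suppose that a complex has an admissible order and is a union
of subcomplexes lying in $\St$. Then it lies in $\St$, and it is the
corresponding iterated pushout in $\oCat$.

\begin{paragr}\label{par:principle}
Let $F,G\colon\oCat^n\to\oCat$ be functors sending $\St^n$ into $\St$, with
$F$ preserving connected colimits in each variable. Each $\omega$-category is
the colimit of the objects of $\St$ over it, and this colimit is connected
because $\varnothing$ is in $\St$. Hence natural transformations $F\to G$
correspond bijectively to natural morphisms of complexes on $\St^n$. We may
therefore define and compare them \emph{on chains}.
\end{paragr}

\section{Twisted cylinders}

\begin{paragr}
The \emph{twisted cylinder} $TK$ of a complex $K$ contains $K$ and $K^\oo$ as
disjoint subcomplexes, called its ends. It has one more basis element $hx$, of
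degree $|x|+1$, for each basis element $x$ of $K$. Extending $h$ linearly, we
set
\begin{equation}\label{eq:T}
 d(hx)=(-1)^{|x|}\bar x-x-h\,dx.
\end{equation}
This is a complex, functorial in $K$. Indeed, if we forget the basis, it is
isomorphic to $\D_1\ot K$ through $x\mapsto0\ot x$, $hx\mapsto e\ot x$ and
$\bar x\mapsto(-1)^{|x|}1\ot x$.

We also set $T'K=(T(K^\oo))^\oo$. It has the same ends, and further basis
elements $h'x$ with
\begin{equation}\label{eq:T'}
 d(h'x)=x-(-1)^{|x|}\bar x-h'dx.
\end{equation}
\end{paragr}

\begin{lemma}\label{lem:T}
Let $K$ be in $\St$ and let $x$ be a basis element of $K$.
\begin{enumerate}
\item[(a)] The complex $TK$ is in $\St$.
\item[(b)] If a morphism $\phi$ of $\St$ sends $\langle x\rangle$ to
$\langle y\rangle$, then $T\phi$ sends $\langle hx\rangle$ to
$\langle hy\rangle$.
\item[(c)] The atom $\langle hx\rangle$ remains an atom in the complex
obtained by pushing out $TK$ along morphisms $K\to K_1$ and $K^\oo\to K_2$.
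\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|x|$. Define a table $c$ with top entry $hx$ by setting, for
$0\le k\le n$ and with $x_{-1}^\pm=0$,
\[
\begin{array}{lll}
c_k^-=hx_{k-1}^++x_k^-, & c_k^+=hx_{k-1}^-+\overline{x_k^-} &
\text{if $k$ is even,}\\[3pt]
c_k^-=hx_{k-1}^++x_k^-+\overline{x_k^+},\quad & c_k^+=hx_{k-1}^- &
\text{if $k$ is odd.}
\end{array}
\]
Formula \eqref{eq:T} gives $dc_{k+1}^+=c_k^+-c_k^-$ for $0\le k\le n$. As
$c_{k+1}^+-c_{k+1}^-$ is then zero or a boundary, we also have
$dc^-_{k+1}=dc^+_{k+1}$. Moreover $\eps(c_0^\pm)=1$, and $c_k^-$ and $c_k^+$
have disjoint supports. So $c=\langle hx\rangle$. Assertion (b) is clear from
the formulas. So is (c), since for each $k$ each end contributes to only one
of $c_k^-$ and $c_k^+$.

To obtain an admissible order, list first the basis of $K$ in an admissible
order. Then list the pairs $\{hx,\bar x\}$ by decreasing $x$, with
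$hx<\bar x$ if $|x|$ is even and $\bar x<hx$ otherwise. This is admissible by
\eqref{eq:T}.
\end{proof}

\begin{proposition}\label{prop:T}
The functor $T\colon\St\to\St$ extends to an endofunctor of $\oCat$ having a
right adjoint $\Tw$. Likewise, $T'$ extends to an endofunctor with a right
adjoint $\Tw'$.
\end{proposition}

\begin{proof}
For an $\omega$-category $Y$, consider the presheaf $F=\Hom(T-,Y)$ on $\St$.
The functor $T$ preserves unions and intersections of subcomplexes. By
Lemma~\ref{lem:glue}, it therefore preserves the decomposition of an object of
$\Theta$ as a globular sum of disks. So the restriction of $F$ to $\Theta$ is
the nerve of an $\omega$-category $\Tw Y$ \cite{Be}.

The canonical map
\[ F(K)\longrightarrow\varprojlim_{S\to K,\ S\in\Theta}F(S)=\Hom(K,\Tw Y) \]
is bijective if $K$ is empty or a disk. Both sides send cell attachments to
pullbacks, the left one by Lemmas~\ref{lem:glue} and~\ref{lem:T}(b). The map
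is thus bijective for all $K$ in $\St$, by induction on the dimension and then
on the size of the basis. It follows that $X\mapsto\varinjlim_{S\to X}TS$,
which is left adjoint to $\Tw$, extends $T$. The case of $T'$ is obtained by
conjugating with the total dual.
\end{proof}

The inclusions of the ends extend to natural maps $X\to TX\leftarrow X^\oo$,
and similarly for $T'$. Collapsing one end removes the twist:

\begin{lemma}\label{lem:cone}
There are natural isomorphisms, compatible with the base points and the
remaining ends,
\[
 TX/X^\oo\simeq(\D_1\ot X)/(1\ot X),\qquad
 TX/X\simeq(X^\oo\ot\D_1)/(X^\oo\ot0),
\]
given on chains by $hx\mapsto e\ot x$ and $hx\mapsto\bar x\ot e$. If $X$ is in
$\St$, so are these quotients.
\end{lemma}

\begin{proof}
Let $X$ be in $\St$ and take the four quotients in complexes. By \eqref{eq:T},
the stated formulas are isomorphisms between them. They have admissible
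orders: in the order of $TX$, replace the collapsed end by the base point,
placed last in the first case and first in the second. The atoms that are not
collapsed remain atoms. For $TX$ this is Lemma~\ref{lem:T}(c). For the two
tensor products, \eqref{eq:atom} shows again that each end contributes to only
one of the two entries in each degree. By Lemma~\ref{lem:glue}, these are
also the quotients in $\oCat$, and \ref{par:principle} applies.
\end{proof}

\begin{paragr}\label{par:Q}
Let $\M$ be a closed module and $X$ an $\omega$-category. For a cospan
$\sigma=(A\to C\leftarrow B)$ of $\M$, let $Q_X\sigma$ be the cospan with feet
$X\ot A$ and $X\ot B$ and with base
\[
 (TX\ot A)\amalg_{X^\oo\ot A}(X^\oo\ot C)\amalg_{X^\oo\ot B}(T'X\ot B).
\]
This is functorial in $X$ and in strict morphisms of cospans. We call a cospan
of $\oCat$ \emph{cellular} if its base is in $\St$ and its legs are inclusions
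of subcomplexes.
\end{paragr}

\begin{lemma}\label{lem:Q}
If $X$ is in $\St$ and $\sigma$ is cellular, then $Q_X\sigma$ is cellular, and
its base may be computed in complexes.
\end{lemma}

\begin{proof}
The colimit in complexes is the union of three subcomplexes lying in $\St$, so
it is enough to find an admissible order. Put $X\ot A$ first and $X\ot B$
last, each in an admissible order. Between them, put one block for each basis
element $x$ of $X$, by decreasing $x$. The block of $x$ consists of
\[ hx\ot A,\qquad\bar x\ot C,\qquad h'x\ot B, \]
in this order if $|x|$ is even and in the opposite order otherwise. Each of
these three parts, of the form $y\ot K$, is ordered like $K$ if $|y|$ is even
and oppositely otherwise. Formulas \eqref{eq:T} and \eqref{eq:T'} show that
this order is admissible.
\end{proof}

\begin{paragr}\label{par:maps}
Set
\begin{align*}
 T_2(X',X)&=(TX'\ot X)\amalg_{X'^\oo\ot X}(X'^\oo\ot TX),\\
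 WX&=TX\amalg_{X^\oo\ot0}(X^\oo\ot\D_1)\amalg_{X^\oo\ot1}T'X.
\end{align*}
These are the bases of $Q_{X'}Q_X(\D_0\to\D_0\leftarrow\varnothing)$ and of
$Q_XL\D_0$. By Lemma~\ref{lem:Q}, we can define natural maps
\[ \delta\colon T(X'\ot X)\to T_2(X',X),\qquad r\colon\D_1\ot X\to WX \]
on chains. The map $\delta$ is the evident inclusion on both ends. The map $r$
sends $0\ot x$ and $1\ot x$ to the copies $x^{(0)}$ and $x^{(1)}$ of $x$ in
$TX$ and $T'X$. Finally,
\begin{equation}\label{eq:maps}
 \delta\big(h(x'\ot x)\big)=hx'\ot x+\bar x'\ot hx,\qquad
 r(e\ot x)=hx+\bar x\ot e+h'x.
\end{equation}
These maps preserve positivity and augmentations. Let us check that they
commute with $d$. With $m=|x'|$ and $n=|x|$, we have
\begin{align*}
 d(hx'\ot x)&=(-1)^m\bar x'\ot x-x'\ot x-h\,dx'\ot x-(-1)^mhx'\ot dx,\\
 d(\bar x'\ot hx)&=-\overline{dx'}\ot hx
   +(-1)^m\bar x'\ot\big((-1)^n\bar x-x-h\,dx\big).
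\end{align*}
The sum is $(-1)^{m+n}\bar x'\ot\bar x-x'\ot x-\delta(h\,d(x'\ot x))$, as
required. Similarly,
\begin{align*}
 d(hx)&=(-1)^n\bar x\ot0-x^{(0)}-h\,dx,\\
 d(\bar x\ot e)&=(-1)^n(\bar x\ot1-\bar x\ot0)-\overline{dx}\ot e,\\
 d(h'x)&=x^{(1)}-(-1)^n\bar x\ot1-h'dx
\end{align*}
add up to $x^{(1)}-x^{(0)}-r(e\ot dx)$. Conjugating $\delta$ by the total dual
gives a map $\delta'\colon T'(X'\ot X)\to T_2'(X',X)$, described by the same
formulas with $T'$ and $h'$.

Now let $\M$ be a closed module. The base of $Q_{X'}Q_X\sigma$ is obtained by
gluing $T_2(X',X)\ot A$ and $T_2'(X',X)\ot B$ to $X'^\oo\ot X^\oo\ot C$, and
the base of $Q_XLZ$ is $WX\ot Z$. We thus get natural strict morphisms
\[
 \Delta_{X',X}\colon Q_{X'\ot X}\sigma\to Q_{X'}Q_X\sigma,\qquad
 \pi\colon Q_{\D_0}\sigma\to\sigma,\qquad
 \rho_X\colon L(X\ot Z)\to Q_XLZ,
\]
which are identities on the feet. On the bases, $\Delta$ is induced by
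$\delta\ot A$ and $\delta'\ot B$, the morphism $\pi$ by the maps from
$T\D_0\simeq T'\D_0\simeq\D_1$ to $\D_0$, and $\rho$ is $r\ot Z$.
\end{paragr}

\begin{proposition}\label{prop:axioms}
The following identities hold:
\begin{enumerate}
\item[(a)] $(\Delta_{X'',X'}Q_X)\circ\Delta_{X''\ot X',X}
 =(Q_{X''}\Delta_{X',X})\circ\Delta_{X'',X'\ot X}$;
\item[(b)] $(\pi Q_X)\circ\Delta_{\D_0,X}=1=(Q_X\pi)\circ\Delta_{X,\D_0}$;
\item[(c)] $(\Delta_{X',X}L)\circ\rho_{X'\ot X}=(Q_{X'}\rho_X)\circ\rho_{X'}$;
\item[(d)] $(\pi L)\circ\rho_{\D_0}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
All these morphisms are obtained by tensoring maps of $\omega$-categories with
$A$, $B$, $C$ or $Z$, and gluing. We may therefore take $\M=\oCat$ and
$Z=\D_0$ and, up to the total dual,
$\sigma=(\D_0\to\D_0\leftarrow\varnothing)$. By Lemma~\ref{lem:Q} and
\ref{par:principle}, it suffices to compute on chains. There is nothing to
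check on the ends.

Both sides of (a) send $h(x''\ot x'\ot x)$ to
\[ hx''\ot x'\ot x+\bar x''\ot hx'\ot x+\bar x''\ot\bar x'\ot hx. \]
Both sides of (c) send $e\ot x'\ot x$ to
\[ hx'\ot x+\bar x'\ot(hx+\bar x\ot e+h'x)+h'x'\ot x. \]
Finally, (b) and (d) follow from \eqref{eq:maps}, because $\pi$ kills $hp$ and
$h'p$, where $p$ is the basis element of $\D_0$.
\end{proof}

\section{Cospans in a Gray $\omega$-category}

Identities (a) and (b) say that $Q$ is a comonad graded by $(\oCat,\ot)$. We
apply to it the usual co-Kleisli construction.

\begin{paragr}\label{par:cosp}
Let $\M$ be a closed module. The objects of $\Cosp(\M)$ are the cospans of
$\M$. An $X$-morphism $\xi\colon\sigma\to\sigma'$ is a strict morphism
$Q_X\sigma\to\sigma'$. The unit of $\sigma$ is $\pi$, and the composite of
$\xi$ with an $X'$-morphism $\xi'\colon\sigma'\to\sigma''$ is
\[ \xi'\cdot\xi=\xi'\circ Q_{X'}\xi\circ\Delta_{X',X}. \]
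A strict morphism $k\colon\sigma\to\sigma'$ is regarded as the $1$-cell
$k\pi$. For a Gray $\omega$-category $\CC$, embedded in a closed module as in
\ref{par:module}, we define $\Cosp(\CC)$ by keeping only the cospans of $\CC$.

Explicitly, an $X$-morphism from $a\xrightarrow{f}c\xleftarrow{g}b$ to
$a'\xrightarrow{f'}c'\xleftarrow{g'}b'$ consists of $\omega$-functors
\begin{gather*}
 u\colon X\to\CC(a,a'),\qquad w\colon X^\oo\to\CC(c,c'),\qquad
 v\colon X\to\CC(b,b'),\\
 \alpha\colon TX\to\CC(a,c'),\qquad\beta\colon T'X\to\CC(b,c'),
\end{gather*}
such that $\alpha$ has ends $f'u$ and $wf$, and $\beta$ has ends $g'v$ and
$wg$. Composition reads
\begin{multline}\label{eq:comp}
 (u',\alpha',w',\beta',v')\cdot(u,\alpha,w,\beta,v)\\
 =\big(u'u,\ [\alpha'u,w'\alpha]\circ\delta,\ w'w,\
 [\beta'v,w'\beta]\circ\delta',\ v'v\big),
\end{multline}
where brackets denote maps out of a pushout. In particular, nothing depends on
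the embedding. For $X=\D_0$ and $X=\D_1$, we find the cells described in the
introduction.
\end{paragr}

\begin{theorem}\label{thm:cosp}
For every Gray $\omega$-category $\CC$, the above data form a Gray
$\omega$-category $\Cosp(\CC)$, and the components $u,w,v$ define a Gray
$\omega$-functor $\Cosp(\CC)\to\CC\times\CC^\dto\times\CC$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:T}, the $X$-morphisms from $\sigma$ to $\sigma'$ are
represented by
\begin{multline}\label{eq:hom}
 \CC(a,a')\times_{\CC(a,c')}\Tw\CC(a,c')\times_{\CC(a,c')^\oo}\CC(c,c')^\oo\\
 \times_{\CC(b,c')^\oo}\Tw'\CC(b,c')\times_{\CC(b,c')}\CC(b,b').
\end{multline}
Composition is natural in $X$ and $X'$. By naturality of $\Delta$, the two
composites of $\xi''$, $\xi'$ and $\xi$ are obtained by precomposing
$\xi''\circ Q_{X''}\xi'\circ Q_{X''}Q_{X'}\xi$ with the two sides of
Proposition~\ref{prop:axioms}(a). So they agree. For a strict morphism $k$,
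naturality of $\pi$ and Proposition~\ref{prop:axioms}(b) give
\begin{equation}\label{eq:strict}
 (k\pi)\cdot\xi=k\circ\xi,\qquad\xi\cdot(k\pi)=\xi\circ Q_Xk.
\end{equation}
The unit axioms are the case $k=1$. The last assertion is read off from
\eqref{eq:comp}.
\end{proof}

\begin{remark}
Omitting $b$, $\beta$ and $v$, we get a Gray $\omega$-category of arrows of
$\CC$, lying over $\CC\times\CC^\dto$. Its underlying category is the category
of $0$-cylinders and $1$-cylinders of \cite[Appendix~A]{AG}. Thus this
category does extend to all dimensions, once the higher cylinders are twisted.
\end{remark}

\begin{paragr}\label{par:slice}
We restate the definition of the slice $\CC/c$ from \cite[Section~4]{AG}. An
$X$-morphism $(a,f)\to(a',f')$ consists of an $X$-morphism $u\colon a\to a'$
and a cylinder $\alpha\colon\D_1\ot X\to\CC(a,c)$, equal to $f'u$ at $0$ and
constant with value $f$ at $1$. The composite with $(u',\alpha')$ consists of
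$u'u$ and of the concatenation, along $\D_1\to\D_1\amalg_{\D_0}\D_1$, of
$\alpha'u$ and of the pullback of $\alpha$ by the projection $X'\ot X\to X$.
The second slice is $\CC/^{\dto}c=(\CC^\dto/c)^\dto$.
\end{paragr}

\begin{proposition}\label{prop:fiber}
The fiber of $\Cosp(\CC)\to\CC^\dto$ at an object $c$ is canonically
isomorphic to $(\CC/c)\times(\CC/^{\dto}c)$.
\end{proposition}

\begin{proof}
In the fiber, $w$ is constant with value $1_c$. The pairs $(u,\alpha)$ and
$(\beta,v)$ are then independent, and they are exchanged by conjugation with
the total dual. We treat the first one.

The map $\alpha$ is constant on $X^\oo$, so it is a map out of
$NX=TX/X^\oo$ sending the base point to $f$. By Lemma~\ref{lem:cone}, the
pairs $(u,\alpha)$ are exactly the $X$-morphisms of $\CC/c$, and the units
correspond. Each of the two composition laws precomposes $[\alpha'u,\alpha]$
with a natural map
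\[ N(X'\ot X)\longrightarrow(NX'\ot X)\amalg_XNX, \]
where $X$ is embedded in $NX'\ot X$ by the base point. For $X$ and $X'$ in
$\St$, the target is in $\St$: the order of $NX'\ot X$ ends with $X$, that of
$NX$ begins with $X$, and we splice them. On chains, both maps are the evident
ones on the end and the base point, and both send $h(x'\ot x)$ to
$hx'\ot x+\eps(x')hx$. They are therefore equal.
\end{proof}

\section{Gray functorialities of the comma construction in three variables}

\begin{paragr}\label{par:action}
Let $\M$ be a closed module and $\xi\colon\sigma\to\sigma'$ an $X$-morphism of
$\Cosp(\M)$. We define $\xi_*\colon X\ot\com\sigma\to\com\sigma'$ as the
transpose of
\begin{equation}\label{eq:action}
 L(X\ot\com\sigma)\xrightarrow{\ \rho_X\ }Q_XL\com\sigma
 \xrightarrow{\ Q_X\gamma\ }Q_X\sigma\xrightarrow{\ \xi\ }\sigma'.
\end{equation}
Its projections to the feet are $up_1$ and $vp_2$. For $X=\D_0$, it is the
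morphism obtained by pasting \eqref{eq:lax} to the universal square.
\end{paragr}

\begin{theorem}\label{thm:main}
For every closed module $\M$, the assignments $\sigma\mapsto\com\sigma$ and
$\xi\mapsto\xi_*$ define a Gray $\omega$-functor $\Cosp(\M)\to\M$. It sends
each strict morphism $k$ to $\com k$.
\end{theorem}

\begin{proof}
The construction is natural in $X$. For a strict morphism $k$, the transpose
of $(k\pi)_*$ is
\[ k\circ\pi\circ Q_{\D_0}\gamma\circ\rho_{\D_0}
 =k\circ\gamma\circ\pi\circ\rho_{\D_0}=k\circ\gamma, \]
by Proposition~\ref{prop:axioms}(d). So $(k\pi)_*=\com k$, and in particular
units are preserved.

Let $\xi'\colon\sigma'\to\sigma''$ be an $X'$-morphism. The transpose of
$\xi'_*\circ(X'\ot\xi_*)$ is
\begin{align*}
 \xi'\circ Q_{X'}\gamma\circ\rho_{X'}\circ L(X'\ot\xi_*)
 &=\xi'\circ Q_{X'}(\gamma\circ L\xi_*)\circ\rho_{X'}\\
 &=\xi'\circ Q_{X'}\xi\circ Q_{X'}Q_X\gamma\circ Q_{X'}\rho_X\circ\rho_{X'}\\
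 &=\xi'\circ Q_{X'}\xi\circ Q_{X'}Q_X\gamma\circ\Delta_{X',X}
   \circ\rho_{X'\ot X}\\
 &=(\xi'\cdot\xi)\circ Q_{X'\ot X}\gamma\circ\rho_{X'\ot X}.
\end{align*}
We used in turn the naturality of $\rho$, the definition of $\xi_*$,
Proposition~\ref{prop:axioms}(c) and the naturality of $\Delta$. The last line
is the transpose of $(\xi'\cdot\xi)_*$.
\end{proof}

\begin{corollary}\label{cor:general}
Let $\CC$ be a Gray $\omega$-category. A choice of comma objects defines a
Gray $\omega$-functor to $\CC$ on the full sub-Gray $\omega$-category of
$\Cosp(\CC)$ formed by the cospans that admit one.
\end{corollary}

\begin{proof}
Apply the theorem to right $\CC$-modules and use that the Yoneda embedding is
fully faithful.
\end{proof}

\begin{proposition}
For $\M=\oCat$, the restriction of the Gray $\omega$-functor of
Theorem~\ref{thm:main} to the fiber at $C$ is the Gray $\omega$-functor
\eqref{eq:AG} of Ara and Guetta.
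\end{proposition}

\begin{proof}
Set $NX=TX/X^\oo$ and $N'X=T'X/X^\oo$. Let $PX$ be obtained by joining their
base points by a copy of $\D_1$. If $w$ is constant with value $1_C$, then
$\alpha p_1$, the universal transformation and $\beta p_2$ define a map
$PX\ot\com\sigma\to C$. We precompose it with the map induced by
$\D_1\ot X\xrightarrow{r}WX\to PX$. The formula of \cite[5.2]{AG}
concatenates the same three cylinders, and so it also precomposes with a
natural map $\D_1\ot X\to PX$. For $X$ in $\St$, splicing the orders shows
that $PX$ is in $\St$. The two maps agree on the ends, and both send $e\ot x$
to $hx+\eps(x)e+h'x$. So they are equal.
\end{proof}

\begin{theorem}\label{thm:unique}
There is only one Gray $\omega$-functor $F\colon\Cosp(\Opl)\to\Opl$ that
agrees with the comma construction on cospans and strict morphisms.
\end{theorem}

\begin{proof}
The identity of $Q_X\sigma$ is an $X$-morphism $\sigma\to Q_X\sigma$. Let
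$\theta\colon X\ot\com\sigma\to\com Q_X\sigma$ be its image under $F$. By
\eqref{eq:strict}, the map $\theta$ is natural in $X$ and in strict morphisms,
and $F(\xi)=\com\xi\circ\theta$ for every $\xi\colon Q_X\sigma\to\sigma'$.
Hence $F$ is determined by the mate
\[ \tilde\rho\colon L(X\ot Z)\to Q_XLZ \]
of $\theta$, which is natural in $X$ and $Z$. We show on chains that
$\tilde\rho=\rho$. Since every basis element is the top entry of an atom, it
is enough by naturality to consider the top basis elements $x$ of $X=\D_m$ and
$z$ of $Z=\D_n$.

On either foot, $\tilde\rho(x\ot z)=c_{m,n}\,x\ot z$ for degree reasons. By
naturality, this formula holds for all chains of bidegree $(m,n)$.
Compatibility with $d$ shows that $c_{m,n}$ does not depend on $(m,n)$, and
compatibility with $\eps$ gives $c_{0,0}=1$. So $\tilde\rho$ is the identity
on the feet, and this determines it on the ends of $\D_1\ot X\ot Z$.

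Again for degree reasons,
\[ \tilde\rho(e\ot x\ot z)=(p\,hx+q\,\bar x\ot e+p'\,h'x)\ot z \]
for some integers $p,q,p'$ depending on $(m,n)$. Compare the coefficients of
$x^{(0)}\ot z$, $x^{(1)}\ot z$ and $\bar x\ot0\ot z$ in the equality
$d\tilde\rho(e\ot x\ot z)=\tilde\rho\,d(e\ot x\ot z)$. The term
$\tilde\rho(e\ot d(x\ot z))$ does not contribute, by the same formula in lower
degrees. We obtain $p=1$, $p'=1$ and $p=q$.
\end{proof}

\section{Weak functorialities of the comma construction}\label{sec:weak}

We now carry Theorem~\ref{thm:main} over to weak
$(\infty,\infty)$-categories. All our identities take place between strong
Steiner complexes, whose mapping spaces are discrete. This is what will provide
the higher coherences.

\begin{paragr}
Let $\V$ be the $\infty$-category of complete Segal $\Theta$-spaces \cite{Re}.
A Segal $\Theta$-space $F$ is complete if, for every $n\ge0$, the Segal space
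$[k]\mapsto F(\Sigma^n[k])$ is complete, $\Sigma$ being the categorical
suspension. We use the following results of Campion \cite[Theorems A and~B,
and Section~4]{Ca}.
\begin{enumerate}
\item[(a)] The nerve $\St\to\V$ is fully faithful and sends cell attachments
to pushouts.
\item[(b)] The Gray tensor product makes $\V$ a monoidal localization of the
$\infty$-category $\mathrm{Psh}(\St)$ of presheaves of spaces, endowed with
Day convolution. In particular, it is biclosed and $\St\to\V$ is monoidal.
\end{enumerate}
By (a), the proof of Lemma~\ref{lem:glue} is valid in $\V$. Hence the pushouts
of objects of $\St$ computed in Lemmas~\ref{lem:cone} and~\ref{lem:Q} are also
pushouts in $\V$.
\end{paragr}

\begin{proposition}\label{prop:weakT}
For $Y$ in $\V$, the presheaves $\Map(T-,Y)$ and $\Map(T'-,Y)$ on $\St$ are
represented by objects $\Tw Y$ and $\Tw'Y$ of $\V$.
\end{proposition}

\begin{proof}
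By duality, we only treat $T$. The proof of Proposition~\ref{prop:T} applies,
once we know that the Segal $\Theta$-space $\Map(T-,Y)$ is complete.

Fix $n$ and set $S_k=\Sigma^n[k]$. Besides $\partial\D_n$, it has basis
elements $y_0,\dots,y_k$ of degree $n$ and $z_1,\dots,z_k$ with
$dz_i=y_i-y_{i-1}$. Let $N_k$ be the complex obtained by pushing out $TS_k$
along $S_k\to\D_n$ and $S_k^\oo\to\D_n^\oo$. Let $B$ be $T\D_n$ without its
top element $hy$. Then $N_k$ consists of $B$ and of the elements $hy_i$ and
$hz_i$, with
\[ d(hy_i)=d(hy),\qquad d(hz_i)=hy_{i-1}-hy_i. \]
It has atoms by Lemma~\ref{lem:T}(c). Replacing $hy$ by
$hy_k<hz_k<\dots<hy_0$ in the order of $T\D_n$ gives an admissible order. So
$N_k$ is in $\St$. Applying Lemma~\ref{lem:glue} twice, we get equivalences in
$\V$, natural in $[k]$,
\[
 TS_k\amalg_{S_k\amalg S_k^\oo}(\D_n\amalg\D_n^\oo)\ \simeq\ N_k\ \simeq\
 B\amalg_{\partial\D_{n+1}}\Sigma^{n+1}([k]^\op).
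\]

Consider the Segal spaces $F=\Map(TS_\bullet,Y)$, $F'=\Map(N_\bullet,Y)$ and
$G=\Map(S_\bullet\amalg S_\bullet^\oo,Y)$. As $Y$ is complete, so is $G$. By
the second equivalence, $F'$ is a pullback of complete Segal spaces, hence
complete. By the first, $F'=F\times_GG_0$, where $G_0$ is viewed as a constant
Segal space. The space of equivalences $(-)^{\mathrm{eq}}$ commutes with
limits, and $G^{\mathrm{eq}}\simeq G_0$. Therefore
$F^{\mathrm{eq}}\simeq F'^{\mathrm{eq}}\simeq F'_0=F_0$.
\end{proof}

\begin{theorem}\label{thm:weak}
Let $\M$ be a presentable $\infty$-category with a left action of $\V$
preserving colimits in each variable, for instance $\V$ itself. The cospans of
$\M$ form a $\V$-enriched $\infty$-category $\Cosp(\M)$ with homs
\eqref{eq:hom}. The comma construction extends to a $\V$-enriched functor
$\Cosp(\M)\to\M$, which acts on $X$-morphisms, for $X$ in $\St$, by
\eqref{eq:action}.
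\end{theorem}

\begin{proof}
We first build a monoidal $\infty$-category acting both on objects and on
cospans. We work with presentable right $\V$-modules, and ``linear'' means
right $\V$-linear and colimit preserving. Let $\mathcal P$ be the module of
triples $(Z,\sigma,LZ\to\sigma)$, with $Z$ in $\V$ and $\sigma$ in
$\V^\Lambda$. It comes with linear projections
\[ \V\xleftarrow{\ p\ }\mathcal P\xrightarrow{\ q\ }\V^\Lambda. \]
Both have fully faithful linear left adjoints, namely
$\ell\colon Z\mapsto(Z,LZ,1)$ and
$\sigma\mapsto(\varnothing,\sigma,L\varnothing\to\sigma)$. Let $\E$ be the
presentable monoidal $\infty$-category of linear endomorphisms of this span.
It acts on the three terms, compatibly with $p$ and $q$
\cite[Section~4.7.1]{Lu}.

An object of $\E$ consists of linear endofunctors $F$ of $\V$ and $G$ of
$\V^\Lambda$ and of a linear transformation $LFp\to Gq$. Since
$\ell\dashv p$ and $q\ell=L$, the latter amounts to a transformation
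$LF\to GL$. Moreover $F=X\ot-$, with $X=F(\D_0)$. So $\E$ is the
$\infty$-category of triples $(X,G,\phi\colon LX\to GL\D_0)$, with product
\[ (X',G',\phi')(X,G,\phi)=\big(X'\ot X,\ G'G,\ G'\phi\circ(\phi'\ot X)\big). \]
The functor $G$ is in turn equivalent to a diagram
$\Lambda^\op\times\Lambda\to\V$, formed by its values on the three cellular
cospans
\[
 \D_0\to\D_0\leftarrow\varnothing,\qquad
 \varnothing\to\D_0\leftarrow\varnothing,\qquad
 \varnothing\to\D_0\leftarrow\D_0.
\]

For $X$ in $\St$, define $Q_X$ by the formula of \ref{par:Q} and set
$E_X=(X,Q_X,r)$. Let $\E_0$ be the full subcategory of $\E$ on the finite
products $E_{X_1}\cdots E_{X_n}$, $n\ge0$. If $(X,G,\phi)$ is such a product,
then by Lemma~\ref{lem:Q} the objects in $LX$, in the diagram of $G$ and in
$GL\D_0$ all lie in $\St$. They are computed by the same pushouts and tensor
products as in the strict case. The mapping spaces of $\E_0$ are limits of
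mapping spaces between these objects, and so they are discrete. Thus $\E_0$ is
an ordinary monoidal category, the same as the one obtained from $\oCat$ in
place of $\V$.

Identities (c) and (d) of Proposition~\ref{prop:axioms} now say that $\Delta$
and $\pi$ define morphisms $E_{X'\ot X}\to E_{X'}E_X$ and $E_{\D_0}\to1$ of
$\E_0$. Identities (a) and (b) say that these make $X\mapsto E_X$ an oplax
monoidal functor between ordinary monoidal categories. Composing with
$\E_0\subset\E$, we obtain an oplax monoidal functor of $\infty$-categories
$\St\to\E$. By the universal property of Day convolution
\cite[Section~2.2.6]{Lu}, it yields a lax monoidal functor
\begin{equation}\label{eq:change}
 \E\longrightarrow\mathrm{Psh}(\St),\qquad H\longmapsto\Map(E_{-},H).
\end{equation}

Next, apply $-\ot_\V\M$ to our span. We get a span of presentable left
$\E$-modules
\[ \M\xleftarrow{\ p\ }\mathcal P\ot_\V\M\xrightarrow{\ q\ }\M^\Lambda, \]
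hence a span of $\E$-enriched $\infty$-categories \cite{GHa,He}. Change the
enrichment along \eqref{eq:change}. In each of the three terms, the hom from
$m$ to $m'$ becomes the presheaf $X\mapsto\Map(E_Xm,m')$. For $\M$ this is the
given enrichment, because $\St\to\E\to\V$ is the monoidal inclusion. For
$\M^\Lambda$ we get $X\mapsto\Map(Q_X\sigma,\sigma')$, which is represented by
\eqref{eq:hom} thanks to Proposition~\ref{prop:weakT}. As $\V$ is a monoidal
localization of $\mathrm{Psh}(\St)$, this defines the $\V$-enriched
$\infty$-category $\Cosp(\M)$.

Finally, linear adjunctions are preserved by $-\ot_\V\M$. So $q$ still has a
fully faithful left adjoint, and consequently its right adjoint $R$ is fully
faithful. The functor $pR$ is right adjoint to $q\ell=L$, so that $pR=\com$.
Moreover $q$ induces equivalences
\[ \Map(E_XR\sigma,R\sigma')\simeq\Map(Q_X\sigma,\sigma'). \]
It therefore restricts to an equivalence from the full enriched subcategory on
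the image of $R$ to $\Cosp(\M)$. The inverse equivalence followed by $p$ is
the required functor. It is given by \eqref{eq:action} because the structure
map $Lp\to q$, evaluated at $E_XR\sigma$, is $Q_X\gamma\circ\rho_X$.
\end{proof}

\begin{corollary}
The cospans of a small $\V$-enriched $\infty$-category $\CC$ form a
$\V$-enriched $\infty$-category with homs \eqref{eq:hom}. Comma objects define
an enriched functor to $\CC$ on the full subcategory where they exist.
\end{corollary}

\begin{proof}
Argue as for Corollary~\ref{cor:general}, with the enriched Yoneda embedding
of \cite{Hi}.
\end{proof}

\section{Application: generalized slices}

We return to strict $\omega$-categories.

\begin{paragr}
The join $\star$ of \cite[Chapter~6]{AM1} preserves connected colimits in each
variable, restricts to $\St$, and satisfies
$(A\star Z)^\op\simeq Z^\op\star A^\op$, where $\op$ reverses the cells of odd
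dimension. For $A$ and $Z$ in $\St$, the complex $A\star Z$ consists of $A$,
of $Z$ and of basis elements $x\star z$ of degree $|x|+|z|+1$, with
\[
 d(x\star z)=dx\star z+\eps(x)z-(-1)^{|x|}\big(x\star dz+\eps(z)x\big).
\]
For $f\colon A\to C$, the slice $f\backslash C$ represents the functor sending
$Z$ to the set of extensions of $f$ to $A\star Z$. For $g\colon B\to C$, the
slice $C/^{\co}g=(g^\op\backslash C^\op)^\op$ is defined likewise with
$Z\star B$.
\end{paragr}

The next lemma is the strict form of the join formula of Gepner and Heine
\cite[Section~3.8]{GH2}, from which they derive the Gray functoriality of the
join itself \cite{GH1}. We include a proof for completeness.

\begin{lemma}\label{lem:join}
The join $A\star Z$ is naturally the pushout of $A\ot\D_1\ot Z$ along the
projections $A\ot0\ot Z\to A$ and $A\ot1\ot Z\to Z$. Hence $f\backslash C$ is
the comma $\omega$-category of the cospan
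\[ \sigma_f=\big(\D_0\xrightarrow{\ f\ }\HomLax(A,C)
 \xleftarrow{\ \kappa_A\ }C\big), \]
where $\kappa_A$ is the transpose of the projection $A\ot C\to C$.
\end{lemma}

\begin{proof}
By \ref{par:principle}, we may take $A$ and $Z$ in $\St$. The pushout of
complexes is $A\star Z$, through $x\ot e\ot z\mapsto x\star z$. By
\eqref{eq:atom}, the image of the entry $(x\ot e\ot z)^s_k$ has a component in
$A$ only if $(-1)^ks=-$, and a component in $Z$ only if $s=+$. So the image of
$\langle x\ot e\ot z\rangle$ is an atom, and Lemma~\ref{lem:glue} applies. The
second assertion follows by adjunction.
\end{proof}

\begin{paragr}
Let $\mathbb S_C$ be the Gray $\omega$-category $(\Lax/^{\co}C)^\oo$ of
\cite[Section~4]{AG}. The duality $\op$ identifies it with
$(\Opl/C^\op)^\op$, so that \ref{par:slice} gives the following description.
Its objects are the $\omega$-functors $f\colon A\to C$. An $X$-morphism
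$(A,f)\to(A',f')$ consists of
\[ u\colon A'\ot X^\oo\to A\qquad\text{and}\qquad
 \alpha\colon A'\ot X^\oo\ot\D_1\to C, \]
where $\alpha$ is the projection followed by $f'$ at $0$, and $fu$ at $1$. Its
composite with an $X'$-morphism $(u',\alpha')$ consists of
$u\circ(u'\ot X^\oo)$ and of the concatenation of $\alpha'$, made constant in
$X^\oo$, with $\alpha\circ(u'\ot X^\oo\ot\D_1)$.
\end{paragr}

\begin{theorem}
For every $\omega$-category $C$, the functors $f\mapsto f\backslash C$ and
$g\mapsto C/^{\co}g$, defined on commutative triangles over $C$, extend
respectively to a Gray and an anti Gray $\omega$-functor
\[ (\Lax/^{\co}C)^\oo\to\Opl\qquad\text{and}\qquad(\Opl/C)^\oo\to\Lax. \]
\end{theorem}

\begin{proof}
The second statement follows from the first for $C^\op$, by applying the
duality $\co$ and the isomorphism $(\Opl)^\co\simeq\Lax$ induced by $\op$
\cite[Section~2]{AG}. By Lemma~\ref{lem:join} and Theorem~\ref{thm:main}, it
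is enough to extend $f\mapsto\sigma_f$ to a Gray $\omega$-functor
$\mathbb S_C\to\Cosp(\Opl)$.

Write $HA=\HomLax(A,C)$ and $MX=(X^\oo\ot\D_1)/(X^\oo\ot0)$. To an
$X$-morphism $(u,\alpha)$ we associate the following $X$-morphism
$\sigma_f\to\sigma_{f'}$. On the feet, it is given by the projections
$X\to\D_0$ and $X\ot C\to C$. On the base, $w\colon X^\oo\ot HA\to HA'$ is the
transpose of
\[ A'\ot X^\oo\ot HA\xrightarrow{\ u\ot1\ }A\ot HA
 \xrightarrow{\ \mathrm{ev}\ }C. \]
The two twisted cylinders are
\[
 TX\to TX/X\simeq MX\xrightarrow{\ \tilde\alpha\ }HA'
 \qquad\text{and}\qquad
 T'X\ot C\to C\xrightarrow{\ \kappa_{A'}\ }HA',
\]
where $\tilde\alpha$ is the transpose of $\alpha$ and the isomorphism is that
of Lemma~\ref{lem:cone}. They have the required ends. This construction is
natural in $X$, and it sends a commutative triangle to the strict morphism
given by restriction along $u$. In particular, it preserves units.

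Compatibility with composition is immediate for all components except the
first twisted cylinder. For that one, both composites are obtained by
precomposing $[\tilde\alpha',w'\tilde\alpha]$ with a natural map
\[ M(X'\ot X)\longrightarrow MX'\amalg_{X'^\oo}(X'^\oo\ot MX), \]
where the end of $MX'$ is glued to $X'^\oo$ tensored with the base point. For
$X$ and $X'$ in $\St$, the target has an admissible order. Put the base point
of $MX'$ first, and then one block for each $x'$, by decreasing $x'$. This
block is $\bar x'\ot e$ followed by $\bar x'\ot MX$ in the order of $MX$, the
whole block being reversed if $|x'|$ is odd. So we can compare the two maps on
chains. They agree on the base point and on the end, and both send
$\bar x'\ot\bar x\ot e$ to
\[ \eps(x)\,\bar x'\ot e+\bar x'\ot(\bar x\ot e), \]
one by the definition of concatenation and the other by \eqref{eq:maps}.
\end{proof}

\appendix

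\section{Non-existence of a covariant functoriality in the base}\label{app}

Among the duals of a Gray $\omega$-category $\CC$, only $\CC$ and $\CC^\dto$
are in general Gray $\omega$-categories with the same $1$-cells as $\CC$
\cite[Section~2]{AG}. The following example excludes the first variance for
the base, however one defines the higher cells between cospans.

\begin{proposition}
There are cospans $\sigma,\sigma'$ of $\oCat$ with the same feet, strict
morphisms $k_i=(1,w_i,1)\colon\sigma\to\sigma'$ for $i=0,1$, and an oplax
transformation $w_0\Rightarrow w_1$ restricting to identities on the feet,
such that no oplax transformation $\com k_0\Rightarrow\com k_1$ exists.
\end{proposition}

\begin{proof}
Take $\sigma=(\D_0\xrightarrow{0}\D_1\xleftarrow{1}\D_0)$ and
$\sigma'=(\D_0\xrightarrow{0}\D_2\xleftarrow{1}\D_0)$. Let $w_0$ and $w_1$
pick out the source $l_0$ and the target $l_1$ of the nontrivial $2$-cell of
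$\D_2$. This $2$-cell is an oplax transformation $w_0\Rightarrow w_1$ with
identity components at both objects.

We have $\com\sigma=\D_0$, and $\com k_i$ is the object $l_i$ of
$\com\sigma'$. An oplax transformation $\com k_0\Rightarrow\com k_1$ is thus a
$1$-cell $l_0\to l_1$ of $\com\sigma'$. This is a map $\D_1\ot\D_1\to\D_2$
killing $0\ot e$ and $1\ot e$ and sending $e\ot i$ to $l_i$. The image of
$e\ot e$ would be a positive chain with boundary $l_0-l_1$, and $\D_2$ has
none.
\end{proof}

\end{document}
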